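\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\newcommand{\cc}{\mathrm{cc}}
\newcommand{\geh}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\RCb}{\overline{\RC}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Cocharge inequalities for unrestricted rigged configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unrestricted rigged configurations are defined recursively, by applying crystal
operators to highest weight elements, and have been described explicitly only in
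type $A$. We prove that in every finite and affine type they are exactly the
rigged configurations whose labels do not exceed the vacancy numbers and all of
whose subconfigurations have nonnegative cocharge. It suffices to test the
subconfigurations whose content is a positive root. This yields a fermionic
formula without signs. We also characterize the elements of the rigged
configuration models of $B(\infty)$ and $B(\la)$ for every symmetrizable
Kac--Moody algebra, and show that the model of $B(\infty)$ is given by linear
conditions on the labels only in finite type.
\end{abstract}

\maketitle

\section{Introduction}

Kerov, Kirillov and Reshetikhin~\cite{KKR} introduced rigged configurations
as combinatorial substitutes for the solutions of the Bethe equations. A rigged
configuration is a collection of strings, each with a color, a length and an
integer label. In the original setting the labels lie between zero and an upper
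bound, the vacancy number. Because these conditions are so simple, the generating
function of the cocharge statistic is a sum of products of $q$-binomial
coefficients, known as a fermionic formula~\cite{HKOTT,HKOTY}.

These objects account only for highest weight vectors. Schilling~\cite{S}
defined crystal operators on rigged configurations of type $ADE$, and proved that
a highest weight rigged configuration of weight $\La$ generates the crystal
$B(\La)$ \cite[Theorem 3.7]{S}. The union $\RC(L)$ of these crystals is the set of
unrestricted rigged configurations. The construction was carried over to
nonsimply-laced types by Schilling and Scrimshaw~\cite{SchS}. Salisbury and
Scrimshaw~\cite{SalS1,SalS2} showed that the empty configuration generates models
$\RC(\infty)$ and $\RC(\la)$ of $B(\infty)$ and $B(\la)$ for every symmetrizable
Kac--Moody algebra.

These theorems identify the crystal, but they do not say which rigged
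configurations belong to it. Labels may now be negative, and the problem is to
find what replaces the lower bound zero. To our knowledge it has been solved
only in type $A$. There Schilling described $\RC(L)$ by lower bounds depending
on an auxiliary tableau \cite[Theorem 4.6]{S}, and deduced an alternating
fermionic formula by inclusion-exclusion (see also~\cite{DS}). Hong and
Lee~\cite{HL} and Tian~\cite{T} described $\RC(\infty)$ in type $A$ by means of
recursive algorithms. An example in \cite[Remark 4.7]{S} shows that lower
bounds on individual labels already fail in type $D_4$.

In this paper we give a uniform answer. In every finite and affine type, the
lower bounds are replaced by the condition that \emph{each subconfiguration has
nonnegative cocharge} (Theorem~\ref{thm:main}). For fixed string lengths this is
a system of linear inequalities in the labels, and only the inequalities attached
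to positive roots are needed. In finite type we obtain a fermionic formula in
which every term is positive (Corollary~\ref{cor:fermi}). For an arbitrary
symmetrizable Kac--Moody algebra we characterize $\RC(\infty)$ and $\RC(\la)$ by
the same inequalities, together with one explicit condition on the
subconfigurations for which equality holds (Theorem~\ref{thm:infty}). Outside
finite type this condition cannot be replaced by linear ones
(Proposition~\ref{prop:nonconvex}).

The idea of minimizing the charge over all subconfigurations is due to Kuniba,
Sakamoto and Yamada~\cite{KSY}, who used it to define ultradiscrete tau functions
in type $A$. In particular \cite[Lemma 2.3]{KSY} gives our inequalities for highest
weight elements of type $A$, by the positivity argument that we also use. What we
add is that this minimum is invariant under the crystal operators in all types,
and that the inequalities are sufficient. For the Kac--Moody case we
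introduce an operation, called deflation, which commutes with the crystal operators.

Two cases are not treated. In indefinite type $\RC(L)$ can have components, other
than that of the empty configuration, on which the inequalities fail
(Remark~\ref{rem:indef}); we do not describe these. We also leave aside the
special conventions used for Kirillov--Reshetikhin crystals of type
$A_{2n}^{(2)}$ and its dual.

Section~\ref{sec:rc} fixes notation for rigged configurations and their crystal
operators. The characterization of $\RC(L)$ and the fermionic formula are proved
in Section~\ref{sec:char}, and Section~\ref{sec:infty} deals with $\RC(\infty)$
and $\RC(\la)$.

\section{Rigged configurations}\label{sec:rc}

We recall vacancy numbers and cocharge in Section~\ref{sec:strings} and the
crystal operators in Section~\ref{sec:ops}. Since we work with
subconfigurations throughout, we regard a rigged configuration as a set of strings
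rather than as a sequence of rigged partitions.

\subsection{Strings, vacancy numbers and cocharge}\label{sec:strings}

Let $\geh$ be a symmetrizable Kac--Moody algebra with finite index set $I$, simple
roots $\alpha_a$, simple coroots $h_a$, fundamental weights $\La_a$ and invariant
form $(\cdot|\cdot)$. The Cartan matrix is
$A_{ab}=\langle h_a,\alpha_b\rangle=2(\alpha_a|\alpha_b)/(\alpha_a|\alpha_a)$.
Here $\geh$ is the algebra whose crystal operators act; for Kirillov--Reshetikhin
crystals it is the underlying algebra of finite type. Two conventions are in use,
and we treat them together by means of scaling factors $\sigma_a$:
\begin{enumerate}
\item[(a)] $\geh$ is arbitrary, $(\alpha_a|\alpha_a)\in2\Z_{>0}$, and $\sigma_a=1$;
\item[(b)] $\geh$ is of finite type, long roots have square length $2$, and
$\sigma_a=2/(\alpha_a|\alpha_a)$.
\end{enumerate}
Convention (a) is that of~\cite{SalS1,SalS2} and of the twisted fermionic
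formulas other than $A_{2n}^{(2)}$. Convention (b) is that of the untwisted
fermionic formulas~\cite{HKOTT,HKOTY}. Both contain the setting of~\cite{S}.
Put $d_a=\sigma_a(\alpha_a|\alpha_a)/2\in\Z_{>0}$. Let $\Delta_+$ be the set of
positive roots of the root system with simple roots $\sigma_a\alpha_a$. This is the
root system of $\geh$ in case (a) and its dual in case (b).

A \textbf{string} is a triple $s=(a_s,i_s,x_s)\in I\times\Z_{\ge0}\times\Z$,
whose entries are its \textbf{color}, \textbf{length} and \textbf{label}. A string of
color $a$ is an $a$-string, and $(a,0,0)$ is called \textbf{trivial}. A
\textbf{string set} is a finite multiset $R$ of strings. It is a \textbf{rigged
configuration} if all lengths are positive. Equal strings, called
\textbf{copies} of each other, count as distinct elements of $R$, and a
\textbf{subconfiguration} is a subset $S\subseteq R$. We write $S+t$ and $S-t$
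for adding and removing a string. The \textbf{content} of $S$ is
\[
\beta(S)=\sum_{s\in S}\sigma_{a_s}\alpha_{a_s}.
\]

Let $K\bigl((a,i),(b,j)\bigr)=(\alpha_a|\alpha_b)\min(\sigma_bi,\sigma_aj)$. We also
apply $K$ to strings, ignoring their labels. The \textbf{cocharge} of a string set is
\begin{equation}\label{eq:cc}
\cc(S)=\frac12\sum_{s,t\in S}K(s,t)+\sum_{s\in S}d_{a_s}x_s .
\end{equation}
With $S_z=\{s\in S\mid i_s>\sigma_{a_s}z\}$ this can be written as
\begin{equation}\label{eq:layers}
\cc(S)=\frac12\int_0^\infty\bigl(\beta(S_z)\big|\beta(S_z)\bigr)\,dz
+\sum_{s\in S}d_{a_s}x_s .
\end{equation}
For real $i\ge0$ set
\[
g_S^{(a)}(i)=\frac1{d_a}\sum_{t\in S}K\bigl((a,i),t\bigr).
\]
In both conventions this is an integer when $i$ is. An $a$-string $t$ contributes
$2\min(i,i_t)$, and a string of any other color contributes a convex, weakly
decreasing function of $i$. Hence
\begin{equation}\label{eq:convex}
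\text{$g_S^{(a)}$ is convex on $[j,l]$ if $S$ has no $a$-string $t$ with $j<i_t<l$.}
\end{equation}
For an $a$-string $t\notin S$ we have
\begin{equation}\label{eq:insert}
\cc(S+t)=\cc(S)+d_a\bigl(x_t+i_t+g_S^{(a)}(i_t)\bigr).
\end{equation}
In particular trivial strings do not affect cocharge.

Let $L=(L_j^{(a)})_{a\in I,\,j\ge1}$ be a finitely supported array of nonnegative
integers. The \textbf{vacancy numbers} and the \textbf{weight} of a rigged
configuration $R$ are
\[
p_i^{(a)}=\sum_{j\ge1}\min(i,j)L_j^{(a)}-g_R^{(a)}(i),\qquad
\wt(R)=\sum_{a,j}jL_j^{(a)}\La_a-\sum_{s\in R}i_s\alpha_{a_s}.
\]
The \textbf{colabel} of $(a,i,x)\in R$ is $p_i^{(a)}-x$, and $R$ is
\textbf{$L$-valid} if all colabels are nonnegative. Let $\RCb(L)$ be the set of
$L$-valid rigged configurations with nonnegative labels. These are the usual
highest weight rigged configurations: by~\eqref{eq:convex} all their vacancy numbers
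are nonnegative, including $p_i^{(a)}=\langle h_a,\wt(R)\rangle$ for large $i$.

\subsection{Crystal operators}\label{sec:ops}

We write $\chi(\cdot)$ for the truth value, $1$ or $0$, of a statement.

\begin{definition}\label{def:move}
Let $R$ be a string set and $s=(a,k,x)\in R$. The \textbf{lengthening} of $R$ at $s$
is the string set $R'$ in which $s$ becomes $(a,k+1,x-1)$, and every other string $t$
keeps its color and length and gets the label
\[
x'_t=x_t-\frac{K\bigl((a,k+1),t\bigr)-K\bigl((a,k),t\bigr)}{d_{a_t}} .
\]
We call $R\to R'$ a \textbf{move} at $s$ if $x\le0$ and all $a$-strings $t\ne s$ satisfy
\begin{equation}\label{eq:F}
x_t\ge x+\chi(i_t>k).
\end{equation}
\end{definition}

The labels $x'_t$ are chosen so that colabels are unchanged. For $a$-strings we have
$x'_t=x_t-2\chi(i_t>k)$, so that~\eqref{eq:F} is equivalent to
\begin{equation}\label{eq:E}
x'_t\ge x-1+\chi(i_t\le k).
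\end{equation}

The crystal operators of~\cite{SalS1,S,SchS} can now be stated as follows. Let $R$ be a
rigged configuration. If it has no $a$-string with nonpositive label, adjoin a
trivial $a$-string. Then $f_aR$ is the result of the move at a longest
$a$-string among those with smallest label. The operator $e_a$ is the partial
inverse of $f_a$. By~\eqref{eq:E} it shortens a shortest $a$-string among those
with smallest label. It is defined when this label is negative, unless
the string has length $1$ and label less than $-1$.

\begin{definition}[\cite{SalS2,S,SchS}]
The set $\RC(L)$ of \textbf{unrestricted rigged configurations} is the closure of
$\RCb(L)$ under all $e_a$ and $f_a$, where $f_a$ is applied only if the result is
$L$-valid. In convention (a), $\RC(\infty)$ is the closure of the empty configuration
under all $e_a$ and $f_a$, with no validity requirement. For a dominant weight $\la$,
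$\RC(\la)$ consists of the elements of $\RC(\infty)$ which are $L$-valid for
$L_j^{(a)}=\chi(j=1)\langle h_a,\la\rangle$.
\end{definition}

The following standard consequence of convexity appears for type $A$ in the
proof of \cite[Theorem 4.6]{S}.

\begin{lemma}\label{lem:valid}
If $R'$ is $L$-valid and $R=e_aR'$ is defined, then $R$ is $L$-valid.
\end{lemma}

\begin{proof}
Let $R\to R'$ be the move at $s=(a,k,x)$. Only the colabel of $s$ can change, and
$p_k^{(a)}$ is the same for $R$ and $R'$. So we must show that $p_k^{(a)}\ge x$ in $R'$.
Let $l$ be the largest length not exceeding $k$ of an $a$-string of $R'$, or $l=0$
if there is none. Validity, \eqref{eq:E} and $p_0^{(a)}=0$ give $p_l^{(a)}\ge x$ and
$p_{k+1}^{(a)}\ge x-1$. By~\eqref{eq:convex} the vacancy numbers are concave on
$[l,k+1]$. Hence the integer $p_k^{(a)}$ is greater than $x-1$.
\end{proof}

\section{Characterization of unrestricted rigged configurations}\label{sec:char}

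In Section~\ref{sec:exchange} we study the effect of a move on the cocharge of
subconfigurations. The description of $\RC(L)$ follows in Section~\ref{sec:ineq},
and the fermionic formula in Section~\ref{sec:fermi}.

\subsection{An invariant of the crystal operators}\label{sec:exchange}

For a string set $R$ define
\[
\tau(R)=\min_{S\subseteq R}\cc(S).
\]
Since $\cc(\emptyset)=0$, we have $\tau(R)=0$ if and only if all subconfigurations
have nonnegative cocharge. Given a move $R\to R'$, we identify the strings of $R'$ with
those of $R$, and write $\cc(S)$ and $\cc'(S)$ for the cocharge of $S$ in $R$ and in $R'$.

\begin{lemma}\label{lem:exchange}
Let $R\to R'$ be a move at $s=(a,k,x)$ and let $S\subseteq R$.
\begin{enumerate}
\item If $s\in S$, then $\cc'(S)=\cc(S)$. If $s\notin S$, then
\begin{equation}\label{eq:change}
\cc'(S)=\cc(S)-d_an,\qquad\text{where } n=g_S^{(a)}(k+1)-g_S^{(a)}(k).
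\end{equation}
\item There exists $\widehat S\subseteq R$ with
\[
\cc(\widehat S)=\cc'(\widehat S)\le\min\{\cc(S),\cc'(S)\},
\]
such that either $\beta(\widehat S)=\beta(S)$, or
$\beta(\widehat S)=\beta(S)+\sigma_a\alpha_a$ and $(\alpha_a|\beta(S))<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:change} is the sum of the label changes in
Definition~\ref{def:move}. For $s\notin S$, equations~\eqref{eq:insert}
and~\eqref{eq:change} give
\[
\cc'(S+s)=\cc(S)-d_an+d_a\bigl((x-1)+(k+1)+g_S^{(a)}(k+1)\bigr)=\cc(S+s).
\]
This proves (1).

For (2) we may take $\widehat S=S$ if $s\in S$ or $n=0$. In the remaining cases
we choose $\widehat S$ containing $s$, so that $\cc(\widehat S)=\cc'(\widehat S)$ by (1).

Suppose that $s\notin S$ and $n\ge1$. Then $S$ contains an $a$-string longer than $k$.
Let $t=(a,l,y)$ be a shortest one; by~\eqref{eq:F} we have $y\ge x+1$. Put
$\widehat S=S-t+s$ and $g=g_{S-t}^{(a)}$. The function $g$ is convex on $[k,l]$ and
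$g(k+1)-g(k)=n-2$. By~\eqref{eq:insert},
\[
\frac{\cc(S)-\cc(\widehat S)}{d_a}=(y-x)+(l-k)+g(l)-g(k)\ge1+(l-k)(n-1)\ge n .
\]
Hence $\cc(\widehat S)\le\cc'(S)<\cc(S)$.

Suppose that $s\notin S$ and $n\le-1$. Let $t=(a,l,y)$ be a longest $a$-string of $S$
of length at most $k$. If there is none, let $t$ be trivial and read $S-t$ as $S$.
In either case $y\ge x$. Put $\widehat S=S-t+s$ and $g=g_{S-t}^{(a)}$. Now $g$ is convex
on $[l,k+1]$ and $g(k+1)-g(k)=n$, so that
\[
\frac{\cc(\widehat S)-\cc(S)}{d_a}=(x-y)+(k-l)+g(k)-g(l)\le(k-l)(1+n)\le0 .
\]
Hence $\cc(\widehat S)\le\cc(S)<\cc'(S)$. The content changes only if $S$ has no
$a$-string of length at most $k$. In that case $g_S^{(a)}$ is convex on $[0,k+1]$, so
its slope at $0$ is negative. This slope is at least $(\alpha_a|\beta(S))/d_a$,
with equality if $S$ has no strings of length zero.
\end{proof}

\begin{theorem}\label{thm:tau}
If $R\to R'$ is a move, then $\cc(R)=\cc(R')$ and $\tau(R)=\tau(R')$. In
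particular $\cc$ and $\tau$ are invariant under all $e_a$ and $f_a$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:exchange}(1) to $S=R$, and Lemma~\ref{lem:exchange}(2) to a
minimizer of $\cc$ and to a minimizer of $\cc'$.
\end{proof}

The invariance of $\cc$ is known; for types $ADE$ it is \cite[Theorem 3.9]{S}.

\subsection{The cocharge inequalities}\label{sec:ineq}

We can now state the first main result.

\begin{theorem}\label{thm:main}
Let $\geh$ be of finite or affine type. For a rigged configuration $R$ the
following are equivalent:
\begin{enumerate}
\item $R\in\RC(L)$;
\item $R$ is $L$-valid, and $\cc(S)\ge0$ for all $S\subseteq R$;
\item $R$ is $L$-valid, and $\cc(S)\ge0$ for all $S\subseteq R$ with $\beta(S)\in\Delta_+$.
\end{enumerate}
The implications $(2)\Rightarrow(3)\Rightarrow(1)$ hold for every symmetrizable $\geh$.
\end{theorem}

\begin{proof}
Elements of $\RC(L)$ are $L$-valid by definition and Lemma~\ref{lem:valid}. In finite
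and affine type the form is positive semidefinite on the root lattice, so
\eqref{eq:layers} shows that $\tau=0$ on $\RCb(L)$. By Theorem~\ref{thm:tau},
$\tau=0$ on $\RC(L)$. Thus (1) implies (2). Clearly (2) implies (3).

Now let $\geh$ be arbitrary and let $R'$ satisfy (3). We show that $R'\in\RC(L)$ by
induction on the sum of the lengths. If $R'$ has no negative label, it lies in
$\RCb(L)$. Otherwise choose a color $a$ in which a negative label occurs. The content
of a single string $t$ is a simple root, so $\cc(\{t\})=d_{a_t}(x_t+i_t)\ge0$.
In particular no string of length $1$ has label less than $-1$, and $R=e_aR'$ is defined.
It is $L$-valid by Lemma~\ref{lem:valid}.

Let $S\subseteq R$ with $\beta(S)\in\Delta_+$, and take $\widehat S$ as in
Lemma~\ref{lem:exchange}(2). The sum of a positive root and a simple root with which it
has negative inner product is a root \cite[Proposition 5.1]{Kac}. Hence
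$\beta(\widehat S)\in\Delta_+$, and $\cc(S)\ge\cc'(\widehat S)\ge0$. So $R$ satisfies (3).
By induction $R\in\RC(L)$, and therefore $R'=f_aR\in\RC(L)$.
\end{proof}

\begin{example}
In type $A_n$ the positive roots are $\alpha_b+\alpha_{b+1}+\dots+\alpha_c$. Hence an
$L$-valid rigged configuration lies in $\RC(L)$ if and only if
\[
\sum_{a=b}^c(x_a+i_a)\ge\sum_{a=b}^{c-1}\min(i_a,i_{a+1})
\]
for all $b\le c$ and every choice of one string $(a,i_a,x_a)$ of each color
$b\le a\le c$. This replaces the search for a tableau in \cite[Theorem 4.6]{S}.
\end{example}

\begin{example}
Consider the example of \cite[Remark 4.7]{S}: the type is $D_4$, the only nonzero entry
of $L$ is $L_1^{(2)}=1$, and there are five strings of length $1$, with colors
$1,2,2,3,4$. All their vacancy numbers are $0$. The content is the highest root, so
$\cc(R)=1+\sum_sx_s$. By Theorem~\ref{thm:main} either all labels are $0$, or one
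label is $-1$ and the others are $0$. Thus either string of color $2$ may have
label $-1$, but not both. These elements contribute $4+q$ to the generating function.
\end{example}

\begin{remark}
In types $ADE$ no positive root $\beta$ can be omitted from condition (3). Let $R$
have content $\beta$, all lengths equal to $2$, and labels
$x_s=-(\alpha_{a_s}|\beta)$, where roots have square length $2$. If $S$ has content
$\gamma\in\Delta_+$, then $\cc(S)=2-(\gamma|\beta)$. This is $0$ for $\gamma=\beta$ and
at least $1$ otherwise. Lowering one label by $1$ gives a rigged configuration, valid
for large $L$, which violates only the inequality of content $\beta$.
\end{remark}

\begin{remark}\label{rem:indef}
The hypothesis on $\geh$ in Theorem~\ref{thm:main} is necessary. In indefinite type
there is a sum $\beta$ of simple roots with $(\beta|\beta)<0$. The rigged configuration
of content $\beta$ with all lengths $1$ and all labels $0$ lies in $\RCb(L)$ for
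large $L$, and has negative cocharge. For general $\geh$, condition (2) describes the
union of the components of $\RC(L)$ on which the invariant $\tau$ vanishes.
\end{remark}

\subsection{Fermionic formula}\label{sec:fermi}

Let $\geh$ be simple of finite type, and let $\sum_a\theta_a\sigma_a\alpha_a$ be the
highest root in $\Delta_+$. For any weight $\La$ consider
\[
M(L,\La)=\sum_{R\in\RC(L),\ \wt(R)=\La}q^{\cc(R)} .
\]
In nonexceptional types the $X=M$ theorem~\cite{OSS} identifies this polynomial
with an unrestricted one-dimensional configuration sum, as in \cite[Corollary 3.11]{S}.

A \textbf{configuration} $\nu$ is a rigged configuration with the labels
forgotten. Let $m_i^{(a)}$ be its number of $a$-strings of length $i$, let $\cc(\nu)$
be the first term of~\eqref{eq:cc}, and let $\mathrm C(L,\La)$ be the set of
configurations of weight $\La$. Put $n_i^{(a)}=\max(0,m_i^{(a)}-\theta_a)$. Denote by
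$\Pi(\nu)$ the finite set of rigged configurations $P$ such that
\begin{itemize}
\item $P$ has $\min(m_i^{(a)},\theta_a)$ strings of color $a$ and length $i$, whose labels
are at most the vacancy number $p_i^{(a)}$ of $\nu$;
\item $\cc(S)\ge0$ for all $S\subseteq P$ with $\beta(S)\in\Delta_+$.
\end{itemize}
Let $|P|=\sum_{s\in P}d_{a_s}x_s$, and let $\kappa_i^{(a)}$ be the largest label of an
$a$-string of length $i$ in $P$.

\begin{corollary}\label{cor:fermi}
We have
\[
M(L,\La)=\sum_{\nu\in\mathrm C(L,\La)}\ \sum_{P\in\Pi(\nu)}q^{\cc(\nu)+|P|}
\prod_{n_i^{(a)}>0}q^{d_an_i^{(a)}\kappa_i^{(a)}}
\qbin{n_i^{(a)}+p_i^{(a)}-\kappa_i^{(a)}}{n_i^{(a)}}_{q^{d_a}} .
\]
\end{corollary}

\begin{proof}
Let $R$ be $L$-valid with configuration $\nu$. For each $(a,i)$ select
$\min(m_i^{(a)},\theta_a)$ strings of color $a$ and length $i$ with the smallest labels,
and let $P$ consist of the selected strings. A subconfiguration with content in
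$\Delta_+$ has at most $\theta_a$ strings of color $a$. It can therefore be replaced by a
subconfiguration of $P$ with the same content and no larger cocharge. By
Theorem~\ref{thm:main}, $R\in\RC(L)$ if and only if $P\in\Pi(\nu)$. Given $P$, the
remaining $n_i^{(a)}$ labels form an arbitrary multiset of integers in
$[\kappa_i^{(a)},p_i^{(a)}]$. The generating function of these multisets is the
corresponding factor of the product.
\end{proof}

\section{The crystals $\RC(\infty)$ and $\RC(\la)$ in symmetrizable type}\label{sec:infty}

In this section $\geh$ is any symmetrizable Kac--Moody algebra and we use
convention (a), so that $\RC(\infty)\cong B(\infty)$ and $\RC(\la)\cong B(\la)$
by~\cite{SalS2}. The characterization is stated in Section~\ref{sec:statement} and proved in
Sections~\ref{sec:deflation} and~\ref{sec:proof}. Section~\ref{sec:nonconvex} shows
that it cannot be made linear.

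\subsection{Characterization}\label{sec:statement}

Call a subconfiguration \textbf{null} if its cocharge is zero. For $S,T\subseteq R$ put
\begin{equation}\label{eq:eta}
\eta(S,T)=\frac12\bigl(\beta(T\setminus S)\big|\beta(T\setminus S)\bigr)
-\sum_{\substack{t\in T\setminus S,\ r\in S\setminus T\\ i_t\le i_r}}
(\alpha_{a_t}|\alpha_{a_r}).
\end{equation}
This integer depends only on the colors of the strings and on the relative order of
their lengths.

\begin{theorem}\label{thm:infty}
A rigged configuration $R$ lies in $\RC(\infty)$ if and only if
\begin{enumerate}
\item $\cc(S)\ge0$ for all $S\subseteq R$, and
\item for every null $S\subsetneq R$ there is a null $T\subseteq R$ with $\eta(S,T)>0$.
\end{enumerate}
It lies in $\RC(\la)$ if and only if, in addition,
$x\le\langle h_a,\la\rangle-g_R^{(a)}(i)$ for all $(a,i,x)\in R$.
\end{theorem}

\begin{corollary}\label{cor:finite}
In finite type, $R\in\RC(\infty)$ if and only if $\cc(R)=0$ and $\cc(S)\ge0$ for all
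$S\subseteq R$ with $\beta(S)\in\Delta_+$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{thm:tau}. Conversely, (1) holds by
Theorem~\ref{thm:main} with $L$ large, and (2) holds with $T=R$ since the form is
positive definite.
\end{proof}

\begin{example}
Let $I=\{1,2\}$, $A_{12}=A_{21}=-m$ and $R=\{(1,N,x),(2,N,y)\}$. Elements of
$\RC(\infty)$ have cocharge zero, so assume $x+y=(m-2)N$. Condition (1) says that
$x,y\ge-N$. For $m=1$ all these $R$ lie in $\RC(\infty)$. For $m\ge2$ we have
$\eta(\emptyset,R)\le0$, and (2) holds if and only if one of the two strings is null,
that is, $x=-N$ or $y=-N$.
\end{example}

\subsection{Deflation}\label{sec:deflation}

For $S\subseteq R$, $b\in I$ and $i\ge1$ set
\[
u_i^{(b)}(S)=g_S^{(b)}(i)-g_S^{(b)}(i-1)=\sum_{r\in S,\ i_r\ge i}A_{ba_r}.
\]

\begin{definition}
Let $R$ be a rigged configuration and $S\subseteq R$. The \textbf{deflation} $D_S(R)$ is
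the string set obtained by keeping the strings of $S$ and replacing each string
$(b,i,y)\notin S$ by $\bigl(b,i-1,y+u_i^{(b)}(S)\bigr)$. We call $S$ \textbf{stable}
if it is null and $\tau(D_S(R))=0$.
\end{definition}

Since $\min(i-1,j)=\min(i,j)-\chi(i\le j)$, equation~\eqref{eq:cc} shows that
\begin{equation}\label{eq:deflated}
\text{the cocharge of $T$ in $D_S(R)$ is $\cc(T)-\eta(S,T)$.}
\end{equation}
Thus a null $S$ is stable if and only if $\cc(T)\ge\eta(S,T)$ for all $T\subseteq R$.

\begin{lemma}\label{lem:stable}
Let $S$ be stable in $R$ and let $t\notin S$ be an $a$-string. Let $r$ be a longest
$a$-string of $S$ that is shorter than $t$, or the trivial $a$-string if there is none.
Then $u_j=u_j^{(a)}(S)$ is weakly increasing for $i_r<j\le i_t$, and
\begin{equation}\label{eq:up}
x_t-x_r+\sum_{i_r<j\le i_t}(1+u_j)\ge1 .
\end{equation}
Let $y_t=x_t+u_{i_t}$ be the label of $t$ in $D_S(R)$. If $u_{i_t}\ge0$, then $y_t\ge x_t$.
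If $u_{i_t}<0$, then $y_t\ge x_r$, with equality only if $u_j=-1$ for all $i_r<j<i_t$.
\end{lemma}

\begin{proof}
Monotonicity follows from~\eqref{eq:convex}. Let $T=S-r+t$. By~\eqref{eq:insert} the left
side of~\eqref{eq:up} is $\cc(T)/d_a$, while $\eta(S,T)=d_a$. This proves~\eqref{eq:up},
which can be rewritten as $y_t-x_r\ge-\sum_{i_r<j<i_t}(1+u_j)$. If $u_{i_t}<0$, then
every term $1+u_j$ of this sum is nonpositive.
\end{proof}

\begin{prop}\label{prop:stable}
Let $R$ be a rigged configuration with $\tau(R)=0$ and let $R'=f_aR$. Then $R$ has a
proper stable subconfiguration if and only if $R'$ has one.
\end{prop}

\begin{proof}
Let $R\to R'$ be the move at $s=(a,k,x)$. By Theorem~\ref{thm:tau}, $\tau(R')=0$.
If $k=0$, we regard the trivial string $s$ as a member of $R$ and of the
subconfiguration $S\subseteq R$ considered below; this does not affect stability.
Call a string \emph{linked} if its color $b$ satisfies $A_{ab}\ne0$. For
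$S\subseteq R$ and $S'\subseteq R'$ write $u_j=u_j^{(a)}(S)$ and $u'_j=u_j^{(a)}(S')$,
computed in $R$ and $R'$ respectively, and put $D=D_S(R)$ and $D'=D_{S'}(R')$.

\smallskip
\emph{Step 1: deflation and lengthening.} Consider the following three situations.
In each we single out a string $w$, whose length in $D$ is denoted by $m$.
\begin{enumerate}
\item[(I)] $s\in S=S'$. Here $w=s$ and $m=k$.
\item[(II)] $s\notin S=S'$, $k\ge1$, $u_{k+1}=0$, and $S$ has no linked string of
length $k$. Here $w=s$ and $m=k-1$.
\item[(III)] $s\in S$ and $S'=S-s+t$, where $t=(a,l,x+1)\in R\setminus S$ with $l\ge k+2$.
Moreover $u_{k+1}=-1$, and $S$ has no linked string of length strictly between $k$
and $l$. Here $w=t$ and $m=l-1$.
\end{enumerate}
In each situation $|R\setminus S|=|R'\setminus S'|$ and $\cc(S)=\cc'(S')$. In (I) and (II)
the latter is Lemma~\ref{lem:exchange}(1). In (III) we have $u_j=-1$ and $u'_j=1$ for
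$k<j\le l$. So $\cc(S')=\cc(S)+d_a$ by~\eqref{eq:insert}, and $\cc'(S')=\cc(S')-d_a$
by~\eqref{eq:change}.

We claim that $D'$ is the lengthening of $D$ at $w$. In each situation $w$ is $(a,m,x)$
in $D$ and $(a,m+1,x-1)$ in $D'$. In (III) the string $s$ is $(a,k,x)$ in both, as
required. Let $v\ne s,w$ be a string with color $b$ and length $i$ in $R$. If $v\in S$,
its label changes from $D$ to $D'$ by $-A_{ba}\chi(i>k)$. This equals
$-A_{ba}\chi(i>m)$ by the assumptions on linked strings. If $v\notin S$, its length in
$D$ is $i-1$, and its label changes by
\begin{align*}
-A_{ba}\chi(i>k)+u_i^{(b)}(S')-u_i^{(b)}(S)
&=-A_{ba}\chi(i>k)+A_{ba}\chi(k<i\le m+1)\\
&=-A_{ba}\chi(i-1>m).
\end{align*}
This proves the claim.

If this lengthening is a move, then $\tau(D)=\tau(D')$ by Theorem~\ref{thm:tau}, so
$S$ is proper and stable if and only if $S'$ is. It therefore suffices to show that
every stable $S$, and every stable $S'$, occurs in one of the three situations, with
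$D\to D'$ a move. In doing so we are free to choose which copy of $s$ is called $s$.

\smallskip
\emph{Step 2: $S$ is stable in $R$.} By~\eqref{eq:F} and Lemma~\ref{lem:stable},
all $a$-strings of $D$ have label at least $x$. To verify~\eqref{eq:F} for $D\to D'$, we
need only check that those longer than $w$ have label greater than $x$.

Suppose that $S$ contains no copy of $s$. Then $k\ge1$. Also $S$ has no $a$-string of
length $k$, for exchanging it with $s$ would give negative cocharge. Hence
$u_k\le u_{k+1}$. The label $x+u_k$ of $s$ in $D$ is at least $x$, so $u_k\ge0$. On the
other hand $\cc'(S)=-d_au_{k+1}\ge0$. Thus $u_k=u_{k+1}=0$ and we are in situation (II).
An $a$-string $t$ of length greater than $k-1$ in $D$ has $i_t>k$ in $R$, so
$x_t>x$. Its label in $D$ can be smaller than $x_t$ only if $t\notin S$ and $u_{i_t}<0$.
In that case the string $r$ of Lemma~\ref{lem:stable} has $i_r>k$, since otherwise
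$u_{k+1}\le u_{i_t}<0$. Hence $y_t\ge x_r>x$.

Suppose that $s\in S$. If no $a$-string of $D$ with label $x$ is longer than $s$, then
situation (I) gives a move. Otherwise let $t$ be a longest such string, and $l$ its
length in $R$. Since $x_t>x$, we have $t\notin S$, $l\ge k+2$ and $u_l<0$.
Lemma~\ref{lem:stable} gives $x=y_t\ge x_r\ge x$. So $x_r=x$, which forces $i_r\le k$,
and in fact $i_r=k$ because $s\in S$. By the equality case and monotonicity, $u_j=-1$ for
$k<j\le l$. Hence $x_t=x+1$, and $S$ has no linked string of length strictly between $k$ and
$l$. We are in situation (III), and $D\to D'$ is a move by the choice of $t$.

\smallskip
\emph{Step 3: $S'$ is stable in $R'$.} By~\eqref{eq:E} and Lemma~\ref{lem:stable},
all $a$-strings have label at least $x-1$ in $D'$, and those of length at most $k$ in $R'$
have label at least $x$ in $D'$. To verify~\eqref{eq:E} for $D\to D'$, it remains to consider
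the $a$-strings which are longer than $k$ in $R'$ but shorter than $w$ in $D'$. Call
these \emph{critical}. We must show that they have label at least $x$ in $D'$.

Suppose first that $u'_{k+1}=0$ and that some copy of $s$ in $R'$ lies outside $S'$. We may
assume $s\notin S'$. Apply~\eqref{eq:up} in $R'$ to $t=s$. Since $x_r\ge x$, we get
$\sum_{i_r<j\le k}(1+u'_j)\ge1$. Hence $i_r<k$, and $0\le u'_k\le u'_{k+1}=0$ by
monotonicity. So we are in situation (II), in which there are no critical strings.

Suppose next that the first case does not apply and that $S'$ contains a copy of $s$. We
may assume $s\in S'$, which is situation (I). A critical string $t$ lies outside $S'$
and has length $k+1$ in $R'$. If $u'_{k+1}<0$, its label in $D'$ is at least $x_r\ge x$ by
Lemma~\ref{lem:stable}. If $u'_{k+1}\ge0$, its label is $x'_t+u'_{k+1}\ge x-1$, and equality
would put us in the first case.

In the remaining case $S'$ contains no copy of $s$ and $u'_{k+1}\ne0$. By~\eqref{eq:change},
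$d_au'_{k+1}=\cc(S')\ge0$, so $u'_{k+1}\ge1$. Hence $S'$ has an $a$-string longer than $k$.
Let $t$ be a shortest one and $l$ its length. Then $u'_j\ge u'_{k+1}\ge1$ for $k<j\le l$,
and by~\eqref{eq:insert}
\[
0\le\frac{\cc'(S'-t+s)}{d_a}=(x-1)-x'_t-\sum_{k+1<j\le l}(u'_j-1).
\]
As $x'_t\ge x-1$, it follows that $x'_t=x-1$ and $u'_j=1$ for $k+1<j\le l$. Since $t$ is not a
copy of $s$, we have $l\ge k+2$, and so also $u'_{k+1}=1$. With $S=S'-t+s$ we are in
situation (III). A critical string $v$ lies outside $S'$ and has $k<i_v\le l$ in $R'$, so
its label in $D'$ is $x'_v+1\ge x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:infty}}\label{sec:proof}

Proposition~\ref{prop:stable} reduces the theorem to highest weight elements, which are
dealt with in the next lemma.

\begin{lemma}\label{lem:hw}
If $R$ has nonnegative labels and $\tau(R)=0$, then $\emptyset$ is stable in $R$.
\end{lemma}

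\begin{proof}
For $T\subseteq R$ let $\beta_i$ be the content of the strings of $T$ of length at least
$i$, and put
\[
c_j(T)=\sum_{t\in T}d_{a_t}x_t+\frac12\sum_{i>j}(\beta_i|\beta_i).
\]
By~\eqref{eq:layers}, $c_0(T)=\cc(T)$ and $c_1(T)=\cc(T)-\eta(\emptyset,T)$. We show
by descending induction on $j$ that $c_j(T)\ge0$ for all $T$. This is clear for large $j$.
Removing the strings of length at most $j$ does not increase $c_j(T)$, so we may assume
$\beta_1=\dots=\beta_{j+1}$. If $(\beta_1|\beta_1)\le0$, then $c_j(T)\ge\cc(T)\ge0$. Otherwise
$c_j(T)>c_{j+1}(T)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infty}]
Let $\mathcal X$ be the set of rigged configurations which satisfy $\tau=0$ and have no proper stable
subconfiguration. It contains the empty configuration, and it is closed under all $e_a$
and $f_a$ by Theorem~\ref{thm:tau} and Proposition~\ref{prop:stable}. Hence
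$\RC(\infty)\subseteq\mathcal X$. Conversely let $R\in\mathcal X$. As in the proof of
Theorem~\ref{thm:main}, some $e_a$ can be applied as long as there is a negative label. We
thus reach an element of $\mathcal X$ with nonnegative labels, and it is empty by
Lemma~\ref{lem:hw}. So $\RC(\infty)=\mathcal X$.

If $R$ satisfies (1) and (2), then $R\in\mathcal X$ by~\eqref{eq:deflated}. Now let
$R\in\RC(\infty)$. Then (1) holds, and it remains to prove (2). Write $NR$ for the result of
multiplying all lengths and labels by $N\ge1$. Under this operation a move at $(a,k,x)$
becomes a sequence of $N$ moves at the same string. Indeed, after $j<N$ lengthenings
this string is $(a,Nk+j,Nx-j)$. The longer $a$-strings then have labels at least
$Nx+N-2j>Nx-j$, and the other $a$-strings have labels at least $Nx$.
Therefore $NR\in\RC(\infty)=\mathcal X$. Passing from $R$ to $NR$ multiplies all cocharges
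by $N$ and does not change $\eta$. So for every null $S\subsetneq R$ there is a $T$ with
$0\le N\cc(T)<\eta(S,T)$. If $N$ exceeds all values of $\eta$ on $R$, then $T$ is null.
This proves (2).

The statement about $\RC(\la)$ follows from its definition.
\end{proof}

\subsection{Failure of convexity}\label{sec:nonconvex}

By Corollary~\ref{cor:finite}, in finite type the labelings of a fixed configuration which
lie in $\RC(\infty)$ are the lattice points of a polytope. This property characterizes
finite type.

\begin{prop}\label{prop:nonconvex}
Suppose that $\geh$ is not of finite type. Then there are three rigged configurations
$R^-,R^0,R^+$ with the same underlying configuration, such that $R^\pm\in\RC(\infty)$,
$R^0\notin\RC(\infty)$, and the label vector of $R^0$ is a convex combination of those of $R^\pm$.
\end{prop}

\begin{proof}
Since $\geh$ has an imaginary root \cite[Theorem 5.6]{Kac}, there is a nonzero sum
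$\beta$ of simple roots with $(\beta|\beta)\le0$. Choose it minimal, so that
$(\gamma|\gamma)>0$ for $0<\gamma<\beta$. Taking $\gamma=\beta-\alpha_a$ shows that
$\langle h_a,\beta\rangle\le0$ for all $a$ in the support of $\beta$.

Consider the configuration $\nu$ of content $\beta$ with all lengths equal to $2$; it has at
least two strings. The real label vectors with total cocharge $0$ which satisfy
condition (1) of Theorem~\ref{thm:infty} form a bounded rational polytope in a hyperplane.
At the point $x^0_s=-\langle h_{a_s},\beta\rangle$, a subconfiguration of content $\gamma$ has
cocharge $(\gamma|\gamma)-(\gamma|\beta)$. This vanishes for $\gamma=0$ and $\gamma=\beta$, and is
positive otherwise. Hence $x^0$ is an interior point of the polytope. A rational line
through $x^0$ in the hyperplane meets the boundary in two rational points $x^\pm$, and at each
of them some proper nonempty subconfiguration $T^\pm$ is null. Multiplying lengths and labels
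by a common denominator gives rigged configurations $R^0$ and $R^\pm$.

In $R^0$ condition (2) fails for $S=\emptyset$. In $R^\pm$ it holds, with $T=T^\pm$ if
$S=\emptyset$ and with $T=R^\pm$ otherwise.
\end{proof}

\end{document}
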